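\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\homc}{{\mathcal Hom}}
\newcommand{\ext}{{\mathcal Ext}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\numberwithin{equation}{section}

\title[Semi-smooth stable Godeaux surfaces]{A short proof that semi-smooth stable
Godeaux surfaces are smoothable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi, Franciosi and Pardini proved that a non-normal semi-smooth stable
Godeaux surface can be smoothed and has an unobstructed deformation space of
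dimension 8. We give a short, self-contained proof. The cohomology of the
tangent sheaf is read off from one exact sequence, obtained by evaluating the
1-form of the normalization on vector fields, and the degree of $\mathcal T^1$
then follows from Riemann--Roch.
\smallskip

\noindent{\em 2020 Mathematics Subject Classification:} 14J10, 14D15, 14J29.

\noindent{\bf Keywords:} Godeaux surface, stable surface, pinch point,
tangent sheaf, smoothing.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complex projective surface $X$ is {\em stable} when its singularities are
semi-log canonical and $K_X$ is ample. If moreover $K_X^2=1$ and
$h^1(\OO_X)=h^2(\OO_X)=0$, one calls $X$ a {\em stable Godeaux surface}.
We are concerned with the {\em semi-smooth} case, in which every singular point
is a double crossing or a pinch point.

Write $T_X=\homc(\Omega_X,\OO_X)$ and $\mathcal T^1_X=\ext^1(\Omega_X,\OO_X)$.
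The purpose of this note is to give a simpler proof of two theorems of
Fantechi, Franciosi and Pardini \cite[Theorems 1.1 and 1.2]{FFP22}.
The first is cohomological.

\begin{thm}\label{thm: cohomology}
Every non-normal semi-smooth stable Godeaux surface $X$ has the following
properties:
\begin{itemize}
\item[{\rm(A)}] the sheaf $\mathcal T^1_X$ is globally generated;
\item[{\rm(B)}] $H^1(X,\mathcal T^1_X)=0$;
\item[{\rm(C)}] $H^2(X,T_X)=0$.
\end{itemize}
\end{thm}

The second describes the moduli stack $\overline{\mathcal M}$ of stable
surfaces near $[X]$.

\begin{thm}\label{thm: main}
For $X$ as in Theorem \ref{thm: cohomology}:
\begin{enumerate}
\item $[X]$ is a smooth point of $\overline{\mathcal M}$, and so lies on a
single irreducible component $\overline M_X$;
\item a general surface parametrized by $\overline M_X$ is smooth;
\item $\dim \overline M_X=8$.
\end{enumerate}
\end{thm}

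Both are proved in Section \ref{sec: proof}, along the following lines.
The normalization $f\colon \bar X\to X$ is a $\pp^1$-bundle over an elliptic
curve $E$, and $X$ is obtained from it by gluing a trisection $\bar Y$ of genus
2 to itself via a double cover $g\colon\bar Y\to Y$. Evaluating the holomorphic
1-form of $\bar X$ on vector fields gives an exact sequence
\begin{equation}\label{eq: key}
0\to f_*\big(T_{\bar X/E}(-\bar Y)\big)\to T_X\to f_*\OO_{\bar X}\to
(g_*\omega_{\bar Y})^-\to 0,
\end{equation}
whose last term is the sheaf of anti-invariant 1-forms. The line bundle on the
left has degree $-1$ on the rulings, hence no cohomology, and the sheaf on the
right has $H^1=0$. So $H^2(T_X)=H^2(\OO_{\bar X})=0$, which is (C).
The sequence also gives $\chi(T_X)=-1$. Riemann--Roch on $X$ then forces
$\mathcal T^1_X$ to have degree 5 on the elliptic curve $Y$, and (A) and (B)
follow.

\subsection{Godeaux surfaces and their smoothings}\label{ssec: history}
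We recall the earlier work, and indicate what we take from it.
\smallskip

The torsion group of a smooth Godeaux surface is cyclic of order at most 5, and
the surfaces with torsion of order at least 3 were described by Reid
(\cite{Mi76}, \cite{Re78}). For smaller torsion, one source of examples is the
smoothing of singular surfaces, as in the work of Lee and Park \cite{LP07}.
Franciosi, Pardini and Rollenske \cite{FPR18}, building on \cite{FPR15}, listed
the Gorenstein stable Godeaux surfaces whose singularities are not canonical.
Those with torsion of order at least 3 are smoothable \cite{FR18}, while one
simply connected family is not \cite{Ro16}.

The only previous proof of Theorem \ref{thm: cohomology} known to us is that of
\cite{FFP22}. There (C) is reduced to the transversality of two subspaces of
$H^1(T_{\bar Y})$. This is established using the cohomology of the symmetric
product $S^2E$, the scheme of curves algebraically equivalent to $\bar Y$, three
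elliptic curves in the Jacobian $J$ of $\bar Y$, the differential of the Torelli
map, and the deformations of the morphism $J\to E$. Sequence \eqref{eq: key}
replaces all of these steps. Claims (A) and (B) are derived in \cite{FFP22} from
a formula for $\mathcal T^1_X|_Y$, which is a main theorem of the companion
paper \cite{FFP23} and is proved by degeneration to the normal cone. By treating
$T_X$ first we avoid that formula.

Two ingredients of Section \ref{sec: proof} go back to \cite{FFP22}. Our Lemma
\ref{lem: forms} is equivalent to Lemma 4.7 there; we use the same pair of
involutions of $\bar Y$, but a parity argument takes the place of the Jacobian.
The passage from the degree of $\mathcal T^1_X|_Y$ to (A) and (B) is that of
Lemma 4.2 there.

In \cite{FFP22} the smoothing itself comes from Tziolas's criterion for formal
smoothability \cite{Tz10} and Nobile's algebraization theorem \cite{No22}.
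Fantechi and Mir\'o-Roig \cite[Corollary 5.4]{FM25} have since given a general
criterion for stable varieties, which also takes (A), (B), (C) as hypotheses.

The statements in Sections \ref{sec: smoothability} and \ref{sec: godeaux} are
all known. We include their short proofs, so that none of the papers above is
needed. The general results we quote are the basic theory of deformations and
moduli of stable surfaces, Riemann--Roch for local complete intersections, and
the cone theorem for smooth surfaces. The last of these serves only to avoid
quoting the classification of \cite{FPR18}.

\section{Smoothability conditions and expected dimension}\label{sec: smoothability}

Throughout this section $X$ is a reduced projective surface with hypersurface
singularities. If $h=0$ is a local equation of $X$ in $\C^3$, then
$\mathcal T^1_X$ is locally the quotient of $\OO_X$ by the partial derivatives
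of $h$, and $\ext^i(\Omega_X,\OO_X)=0$ for $i\ge 2$.

The classical formula for the expected number of moduli remains valid for $X$.

\begin{lem}\label{lem: RR}
$\chi(\mathcal T^1_X)-\chi(T_X)=10\chi(\OO_X)-2K_X^2$.
\end{lem}
\begin{proof}
Embed $X$ in $\pp^n$. The normal sheaf $N$ is locally free, and dualizing the
conormal sequence gives
\[
0\to T_X\to T_{\pp^n}|_X\to N\to\mathcal T^1_X\to 0 .
\]
Thus $\chi(T_X)-\chi(\mathcal T^1_X)=\chi(\Theta)$, where
$\Theta=[T_{\pp^n}|_X]-[N]$ is the virtual tangent bundle. It has rank 2 and
Chern classes $c_1,c_2$, with $c_1=-K_X$ by adjunction. Riemann--Roch for
projective local complete intersections \cite[Corollary 18.3.1]{Fu98} states that
$\chi(V)=\int_X\ch(V)\td(\Theta)$ for every vector bundle $V$ on $X$.
Hence $12\chi(\OO_X)=c_1^2+c_2$ and, by additivity,
\[
\chi(\Theta)=2\chi(\OO_X)+c_1^2-c_2=2K_X^2-10\chi(\OO_X).\qedhere
\]
\end{proof}

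Next comes the special case of the criteria of \cite{Tz10}, \cite{No22} and
\cite{FM25} that we need. It follows from a standard Bertini-type argument.

\begin{prop}\label{prop: criterion}
Suppose that $X$ is stable and satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
Then $\overline{\mathcal M}$ is smooth at $[X]$ of dimension
$h^1(T_X)+h^0(\mathcal T^1_X)$, and a general surface in the component through
$[X]$ is smooth.
\end{prop}
\begin{proof}
Let $(B,0)$ be an \'etale chart at $[X]$ of the Deligne--Mumford stack
$\overline{\mathcal M}$ (see \cite{Ko23}), and let $\mathcal X\to B$ be the
corresponding family. Since $X$ is Gorenstein, all its deformations are
$\Q$-Gorenstein, so this family is formally universal at $0$. Thus
$T_0B=\Ext^1(\Omega_X,\OO_X)$ and the obstructions lie in
$\Ext^2(\Omega_X,\OO_X)$ \cite[\S 2.4]{Se06}. By (B), (C) and the
local-to-global spectral sequence, the latter space vanishes and
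\[
0\to H^1(T_X)\to T_0B\to H^0(\mathcal T^1_X)\to 0
\]
is exact. So $B$ is smooth at $0$ of the stated dimension.

Let $t=(t_i)$ be local coordinates on $B$ at $0$. Near a singular point $x$ of
$X$, the space $\mathcal X$ is analytically a hypersurface
$\{\Phi(z,t)=0\}\subset\C^3\times B$, and the image of $\partial/\partial t_i$
in $\mathcal T^1_{X,x}$ is the class of $(\partial\Phi/\partial t_i)(z,0)$.
By (A) and the sequence above, these classes generate
$\mathcal T^1_{X,x}\neq 0$. So some $\partial\Phi/\partial t_i$ is non-zero at
$x$, and $\mathcal X$ is smooth at $x$. By flatness $\mathcal X$ is also smooth
at the smooth points of $X$. As the family is proper, we may shrink $B$ so that
$\mathcal X$ is smooth. The general fiber is then smooth, by generic smoothness.
\end{proof}

\section{Semi-smooth stable Godeaux surfaces}\label{sec: godeaux}

\subsection{Semi-smooth surfaces and their vector fields}\label{ssec: semi-smooth}

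Let $X$ be a semi-smooth surface, $f\colon\bar X\to X$ its normalization, $Y$ its
reduced singular locus and $\bar Y=f^{-1}(Y)$. In the \'etale topology $X$ is
given by $uv=0$ at a double crossing and by $u^2=v^2w$ at a pinch point. In the
second case $f(x,y)=(xy,y,x^2)$, and the coordinate ring is
$\C[x^2]+y\,\C[x,y]$.

These models show that $\bar X$, $\bar Y$ and $Y$ are smooth, that
$f^*K_X=K_{\bar X}+\bar Y$, and that $f$ restricts to a double cover
$g\colon\bar Y\to Y$ branched at the pinch points. Let $\iota$ be the covering
involution; superscripts $\pm$ denote its invariant and anti-invariant parts.
The models also show that $\OO_X\subset f_*\OO_{\bar X}$ consists of the
functions whose restriction to $\bar Y$ is invariant. Equivalently, the sequence
\begin{equation}\label{eq: functions}
0\to\OO_X\to f_*\OO_{\bar X}\to (g_*\OO_{\bar Y})^-\to 0
\end{equation}
is exact. Vector fields have a similar description
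(cf.~\cite[Theorem 5.1]{FFP23}).

\begin{lem}\label{lem: fields}
The sheaf $T_X$ is the subsheaf of $f_*T_{\bar X}$ formed by the fields $\xi$
that are tangent to $\bar Y$ and such that $\xi|_{\bar Y}$ is $\iota$-invariant.
\end{lem}
\begin{proof}
If $\xi$ is such a field and $\varphi|_{\bar Y}$ is invariant, then so is
$\xi(\varphi)|_{\bar Y}=\xi|_{\bar Y}(\varphi|_{\bar Y})$. Hence $\xi$ is a
derivation of $\OO_X$.

Conversely, a local derivation of $\OO_X$ defines a rational vector field $\xi$
on $\bar X$, regular away from $\bar Y$. At a double crossing $uv=0$ the
derivations are generated over $\OO_X$ by $u\partial_u$, $v\partial_v$ and
$\partial_w$. These are regular on both branches, are tangent to the double
curve, and induce the same field on it from the two sides. So $\xi$ has the
required properties outside the finitely many preimages of pinch points. It is
regular at these points because $\bar X$ is a smooth surface, and tangency and
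invariance extend by continuity.
\end{proof}

\subsection{The Godeaux case}\label{ssec: godeaux}

We need only the following part of the classification in \cite{FPR15} and
\cite{FPR18}. As in \cite[\S 2]{FPR15}, the proof looks at an adjoint divisor;
a reader who is content to quote the classification can skip it.

\begin{prop}\label{prop: structure}
Let $X$ be a non-normal semi-smooth stable Godeaux surface. Then there is a
$\pp^1$-bundle structure $\pi\colon\bar X\to E$ over an elliptic curve, $\bar Y$
is a connected curve of genus $2$ and of degree $3$ over $E$, and $Y$ has
genus $1$.
\end{prop}
\begin{proof}
The Cartier divisor $H=f^*K_X=K_{\bar X}+\bar Y$ is ample with $H^2=1$, so
$\bar X$ is connected. By adjunction $\omega_{\bar Y}=H|_{\bar Y}$, so every
component of $\bar Y$ has genus at least 2. Therefore
\begin{equation}\label{eq: adjoint}
(K_{\bar X}+H)H=2-H\bar Y\le 0,
\end{equation}
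with equality only if $\bar Y$ is connected of genus 2. Since
$h^1(\OO_X)=h^2(\OO_X)=0$, sequence \eqref{eq: functions} gives
\begin{equation}\label{eq: q}
q:=h^1(\OO_{\bar X})=h^1(\OO_{\bar Y})-h^1(\OO_Y),
\end{equation}
which is positive by the Hurwitz formula.

If $K_{\bar X}+H$ were nef, it would be numerically trivial by
\eqref{eq: adjoint} and the index theorem. Then $-K_{\bar X}$ would be ample,
contradicting $q>0$. So by the cone theorem \cite[Theorems 1.24 and 1.28]{KM98}
we have $(K_{\bar X}+H)F<0$ for a curve $F$ that is a $(-1)$-curve, a line in
$\bar X=\pp^2$, or a fiber of a $\pp^1$-bundle $\pi\colon\bar X\to E$. The first
case is excluded by $HF\ge1$ and the second by $q>0$. In the third $E$ has genus
$q$, and $K_{\bar X}F=-2$ gives $HF=1$ and $\bar YF=3$.

Now $H$ is numerically a section of $\pi$ plus a multiple of $F$, so adjunction
gives $(K_{\bar X}+H)H=2q-2\ge 0$. By \eqref{eq: adjoint}, $q=1$ and $\bar Y$ is
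connected of genus 2. By \eqref{eq: q}, $Y$ has genus 1.
\end{proof}

\section{Proof of Theorems \ref{thm: cohomology} and \ref{thm: main}}\label{sec: proof}

\begin{nota}
From now on $X$ is as in Proposition \ref{prop: structure}, and
$p\colon\bar Y\to E$ is the degree 3 map induced by $\pi$. We fix a non-zero
holomorphic 1-form on $E$ and write $\alpha$ and $a$ for its pull-backs to
$\bar X$ and to $\bar Y$. The form $\alpha$ vanishes nowhere and has kernel
$T_{\bar X/E}$, and $a\ne0$.
\end{nota}

\subsection{The sheaf $T_X$}\label{ssec: TX}

The exactness of \eqref{eq: key} comes down to the fact that $p$ has odd degree.

\begin{lem}\label{lem: forms}
The forms $a$ and $\iota^*a$ are linearly independent and have no common zero.
\end{lem}
\begin{proof}
The canonical system of $\bar Y$ is a pencil without base points, so it is
enough to prove independence. Suppose that $\iota^*a=\pm a$. The hyperelliptic
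involution $\sigma$ commutes with $\iota$ and acts as $-1$ on
$H^0(\omega_{\bar Y})$, and $\sigma\neq\iota$ because $Y$ has genus 1.
So $\tau^*a=a$ for one of the two involutions $\tau=\iota$, $\tau=\iota\sigma$.
The map $p\circ\tau-p\colon\bar Y\to E$ then has zero differential, hence is
constant. The constant is $0$, since an involution of a curve of even genus has
a fixed point. Thus $p$ factors through $\bar Y/\tau$, which is impossible
because $\deg p=3$.
\end{proof}

For a local section $\varphi$ of $f_*\OO_{\bar X}$ put
$\varphi_0=\varphi|_{\bar Y}$ and
\[
\rho(\varphi)=\varphi_0\cdot\iota^*a-\iota^*\varphi_0\cdot a .
\]
This is an anti-invariant 1-form on $\bar Y$, and it is $\OO_X$-linear in
$\varphi$. The next statement is an equivariant variant of the base point free
pencil trick.

\begin{prop}\label{prop: key}
The sequence
\[
0\to f_*\big(T_{\bar X/E}(-\bar Y)\big)\to T_X
\xrightarrow{\ \alpha\ } f_*\OO_{\bar X}
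\xrightarrow{\ \rho\ }(g_*\omega_{\bar Y})^-\to 0
\]
is exact.
\end{prop}
\begin{proof}
We work with sections over an affine open subset of $X$, whose preimage
$U\subset\bar X$ is affine, and describe $T_X$ by Lemma \ref{lem: fields}.
\smallskip

{\em The kernel of $\alpha$.} A vertical field that vanishes along $\bar Y$ lies
in $T_X$ and is killed by $\alpha$. Conversely, if $\xi\in T_X$ and
$\alpha(\xi)=0$, then $\xi$ is vertical and $a(\xi|_{\bar Y})=0$. As $a\neq0$,
the field $\xi$ vanishes along $\bar Y$.
\smallskip

{\em The kernel of $\rho$.} The condition $\rho(\varphi)=0$ says that the
rational vector field $\eta=\varphi_0/a$ on $\bar Y$ is invariant. This holds if
$\varphi=\alpha(\xi)$ with $\xi\in T_X$, because then $\eta=\xi|_{\bar Y}$.
Conversely, if $\eta$ is invariant, then
\[
\eta=\frac{\varphi_0}{a}=\frac{\iota^*\varphi_0}{\iota^*a}
\]
is regular on $U\cap \bar Y$ by Lemma \ref{lem: forms}. Since $U$ is affine,
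there are vector fields $\xi_1,\xi_2$ on $U$ with $\xi_1|_{\bar Y}=\eta$ and
$\alpha(\xi_2)=1$. The function $\varphi-\alpha(\xi_1)$ vanishes on $\bar Y$, so
$\xi=\xi_1+(\varphi-\alpha(\xi_1))\xi_2$ still restricts to $\eta$. Hence
$\xi\in T_X$, and $\alpha(\xi)=\varphi$.
\smallskip

{\em Surjectivity of $\rho$.} By Lemma \ref{lem: forms}, any 1-form on the
affine curve $U\cap\bar Y$ can be written as $\beta=r\,a+s\,\iota^*a$ with $r,s$
regular. If $\beta$ is anti-invariant, then
$2\beta=\beta-\iota^*\beta=\rho(\varphi)$ for any function $\varphi$ on $U$ that
extends $s-\iota^*r$.
\end{proof}

\begin{cor}\label{cor: TX}
$h^0(T_X)=0$, $h^1(T_X)=1$ and $h^2(T_X)=0$.
\end{cor}
\begin{proof}
The line bundle $T_{\bar X/E}(-\bar Y)$ has degree $2-3=-1$ on the fibers of
$\pi$, so all its cohomology vanishes by the Leray spectral sequence. As $f$ is
finite, Proposition \ref{prop: key} gives $H^i(T_X)\cong H^i(\ker\rho)$ for
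all $i$.

Since $(g_*\omega_{\bar Y})^+=\omega_Y$, the sheaf $(g_*\omega_{\bar Y})^-$ has
$h^0=2-1=1$ and $h^1=1-1=0$. Moreover $\rho(1)=\iota^*a-a\ne0$, so $\rho$ is
bijective on global sections. Therefore $H^0(\ker\rho)=0$ and
$H^i(\ker\rho)\cong H^i(\OO_{\bar X})\cong H^i(\OO_E)$ for $i=1,2$.
\end{proof}

\subsection{The sheaf $\mathcal T^1_X$}\label{ssec: T1}

Now that $\chi(T_X)$ is known, the local structure of $\mathcal T^1_X$ is all
that we need.

\begin{lem}\label{lem: T1}
The sheaf $\mathcal T^1_X$ is globally generated, $h^0(\mathcal T^1_X)=7$ and
$h^1(\mathcal T^1_X)=0$.
\end{lem}
\begin{proof}
In both local models of \S\ref{ssec: semi-smooth} the ideal of $Y$ is $(u,v)$.
The sheaf $\mathcal T^1_X$ is $\OO_X/(u,v)$ at a double crossing and
$\OO_X/(u,vw,v^2)$ at a pinch point. So $\mathcal L=\mathcal T^1_X\otimes\OO_Y$
is a line bundle on $Y$, and the kernel of the surjection
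$\mathcal T^1_X\to\mathcal L$ has length one at each pinch point and is zero
elsewhere. There are two pinch points, by the Hurwitz formula for $g$.

Lemma \ref{lem: RR} and Corollary \ref{cor: TX} give
$\chi(\mathcal T^1_X)=8+\chi(T_X)=7$. As $Y$ has genus 1, we get
$\deg\mathcal L=\chi(\mathcal L)=7-2=5$. Hence $\mathcal L$ is globally
generated and $H^1(\mathcal L)=0$. The kernel above has finite support, so
$H^1(\mathcal T^1_X)=0$, $h^0(\mathcal T^1_X)=7$, and every section of
$\mathcal L$ lifts to $\mathcal T^1_X$. The two sheaves have the same fiber at
each point, so the lifted sections generate $\mathcal T^1_X$ by Nakayama's lemma.
\end{proof}

\subsection{Conclusion}\label{ssec: conclusion}

It remains to collect the results.

\begin{proof}[Proof of Theorem \ref{thm: cohomology}]
Lemma \ref{lem: T1} contains (A) and (B), and Corollary \ref{cor: TX}
contains (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
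By Theorem \ref{thm: cohomology} we may apply Proposition \ref{prop: criterion}
to $X$. This gives (1) and (2), together with
\[
\dim\overline M_X=h^1(T_X)+h^0(\mathcal T^1_X)=1+7=8.\qedhere
\]
\end{proof}

\begin{thebibliography}{FPR18}

\bibitem[FFP22]{FFP22} B.~Fantechi, M.~Franciosi, R.~Pardini,
{\em Smoothing semi-smooth stable Godeaux surfaces},
Algebr. Geom. {\bf 9} (2022). Numbering as in arXiv:2105.00786.

\bibitem[FFP23]{FFP23} B.~Fantechi, M.~Franciosi, R.~Pardini,
{\em Deformations of semi-smooth varieties},
Int. Math. Res. Not. (2023), no.~23, 19827--19856.

\bibitem[FM25]{FM25} B.~Fantechi, R.~M.~Mir\'o-Roig,
{\em Smoothings of lci proper schemes}, arXiv:2508.04343.

\bibitem[FPR15]{FPR15} M.~Franciosi, R.~Pardini, S.~Rollenske,
{\em Log-canonical pairs and Gorenstein stable surfaces with $K_X^2=1$},
Compos. Math. {\bf 151} (2015), 1529--1542.

\bibitem[FPR18]{FPR18} M.~Franciosi, R.~Pardini, S.~Rollenske,
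{\em Gorenstein stable Godeaux surfaces},
Selecta Math. {\bf 24} (2018), 3349--3379.

\bibitem[FR18]{FR18} M.~Franciosi, S.~Rollenske,
{\em Canonical rings of Gorenstein stable Godeaux surfaces},
Boll. Unione Mat. Ital. {\bf 11} (2018); arXiv:1611.06810.

\bibitem[Fu98]{Fu98} W.~Fulton, {\em Intersection theory}, second edition,
Springer, 1998.

\bibitem[Ko23]{Ko23} J.~Koll\'ar, {\em Families of varieties of general type},
Cambridge University Press, 2023.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori,
{\em Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[LP07]{LP07} Y.~Lee, J.~Park,
{\em A simply connected surface of general type with $p_g=0$ and $K^2=2$},
Invent. Math. {\bf 170} (2007), 483--505.

\bibitem[Mi76]{Mi76} Y.~Miyaoka,
{\em Tricanonical maps of numerical Godeaux surfaces},
Invent. Math. {\bf 34} (1976), 99--111.

\bibitem[No22]{No22} A.~Nobile,
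{\em From formal smoothings to geometric smoothings}, arXiv:2211.14089.

\bibitem[Re78]{Re78} M.~Reid, {\em Surfaces with $p_g=0$, $K^2=1$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 25} (1978), 75--92.

\bibitem[Ro16]{Ro16} S.~Rollenske,
{\em A new irreducible component of the moduli space of stable Godeaux surfaces},
Manuscripta Math. {\bf 149} (2016); arXiv:1404.7027.

\bibitem[Se06]{Se06} E.~Sernesi, {\em Deformations of algebraic schemes},
Springer, 2006.

\bibitem[Tz10]{Tz10} N.~Tziolas,
{\em Smoothings of schemes with nonisolated singularities},
Michigan Math. J. {\bf 59} (2010), 25--84.

\end{thebibliography}

\end{document}
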